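# On when generalised synchronisation preserves bifurcation diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a system in generalised synchronisation (GS) reproduces the attractors and the bifurcation diagram (BD) of its driver. The driven system is any fixed $m$-dimensional nonlinear system that satisfies a Lie bracket condition and contracts at a rate exceeding some $\lambda>0$, however small. Let $D$ be the supremum of $\sum_i(1+\chi_i/\lambda)^+$ over the Lyapunov spectra of a $q$-parameter family of drivers. For a typical scalar driving signal, we prove that the synchronisation map is one-to-one at all parameter values simultaneously, pairs of equilibria aside, if $m>2D+q$. On Poincaré sections, $m>2D+q-2$ suffices. No differentiability of the map is needed. For $q=0$ both thresholds are sharp, and no bound in terms of the attractor's dimension can replace them. We apply the results to the Rössler-driven-Lorenz system.

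## I. INTRODUCTION

The synchronisation of chaos goes back to Yamada and Fujisaka [1] and to Pecora and Carroll [2]. In generalised synchronisation (GS) [3,4], the driven state becomes a function $H$ of the driving state. Chakraborty and Dutta [5] observed numerically that, when GS persists as a parameter of the driver is varied, the two systems have nearly the same bifurcation diagram (BD). They attributed this to a family of homeomorphisms between Poincaré sections. That explanation requires $H$ to be one-to-one, which they did not prove.

The injectivity of $H$ has since been studied as an analogue of the delay embedding theorems [6,7].

- In observer theory, it is known for generic, sufficiently fast linear filters [8], and for sufficiently fast parallel nonlinear filters under a strong observability hypothesis [9].
- In reservoir computing, Hart, Hook and Dawes [10] conjectured it for echo state networks. In discrete time it was obtained for linear reservoirs [11] and for generic reservoir maps [12], with $H$ differentiable.
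- The closest result for flows is that of Álvarez-López, Ortega and Rossmannek [13]. A fixed controllable *linear* system of dimension at least $2n+1$, contracting faster than the driver expands in backward time, embeds an $n$-manifold for generic signals, under conditions on the equilibria. Their nonlinear networks are chosen after the signal.

Recent work on learning across bifurcations takes injectivity at every parameter value as a hypothesis [14].

These theorems concern fast contraction or differentiable $H$. A dissipative driver, however, expands very rapidly in backward time, and $H$ is then generally only Hölder continuous [15]. It can also increase the dimension of the attractor [16].

Here we prove injectivity for a fixed nonlinear driven system, at an arbitrary contraction rate, for a whole family of drivers at once (Theorem 1). We then show that the dimension required is optimal (Theorem 2). To our knowledge, neither the result for slow contraction nor the threshold was known even for linear filters.

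## II. STABLE SYNCHRONISATION AND MEMORY

Consider

$$\dot x=f(x;p),\qquad \dot y=g(y,u),\qquad u=h(x),\tag{1}$$

where $x\in\mathbb R^n$, $p\in\mathbb R^q$ and $y\in\mathbb R^m$. The maps $f,g$ are smooth and the signal $h$ is a real $C^1$ function. A single driver corresponds to $q=0$.

Write $z=(x,p)$ and let $\phi_t$ be the driving flow, with $\dot p=0$. Fix a compact invariant set $K\subset\mathbb R^{n+q}$, with slices $A_p$.

A *synchronisation map* is a continuous $H:K\to\mathbb R^m$ such that $y(t)=H(\phi_tz)$ solves (1) for every $z\in K$. Let $J(z)$ and $B(z)$ denote $\partial_yg$ and $\partial_ug$ at $(H(z),h(x))$. Let $\Phi_z(t,s)$ be the propagator of $\dot e=J(\phi_tz)e$. We call $H$ *$\lambda$-stable* if, for some $C$ and some $\lambda'>\lambda>0$,

$$\|\Phi_z(t,s)\|\le Ce^{-\lambda'(t-s)}\qquad(t\ge s,\ z\in K).\tag{2}$$

This is a uniform version of the extended synchronisation of [5]. It is local, so several such maps may coexist.

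A *section* is a compact set $\Sigma\subset K$ on which some smooth function vanishes and has nonzero derivative along the flow. The BD of the driver is $\Sigma$, and that of the driven system is $\{(H(x,p),p):(x,p)\in\Sigma\}$. The usual plots show one coordinate of these sets against $p$.

The signal must be able to reach every direction of the driven system. For a vector field $X(y,u)$, put

$$L_0X=(\partial_yX)g-(\partial_yg)X,\qquad L_1X=\partial_uX.$$

Let $\mathfrak X$ consist of $\partial_ug$ and all fields obtained from it by repeated use of $L_0$ and $L_1$. Our hypothesis is the accessibility condition of control theory:

**(B)** *The fields in $\mathfrak X$ span $\mathbb R^m$ at every $(y,u)$.*

Here are three cases.

1. For linear $g$, (B) is Kalman's controllability condition.
2. For $g=g_0+ug_1$, it holds if the Lie ideal generated by $g_1$ in the Lie algebra of $g_0,g_1$ spans $\mathbb R^m$ everywhere. Indeed, for $X$ independent of $u$, we have $[g_1,X]=L_1L_0X$ and $[g_0,X]=L_0X-uL_1L_0X$.
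3. For the network $g=-y+\tanh(Wy+cu+b)$, it holds for all $W$ and $b$ if the $|c_i|$ are distinct and nonzero. The components of $\partial_ug$ are then analytic in $u$ with distinct exponential decay rates. They are therefore linearly independent, and their $u$-derivatives span $\mathbb R^m$ at every point.

Next we define "typical". Let $\psi_1,\psi_2,\dots$ be the monomials in $x$, rescaled so that $\sum\|\psi_j\|_{C^1}<\infty$ on a ball containing all the $A_p$. Give $\Omega=[-1,1]^{\mathbb N}$ the product of uniform measures, and set

$$h_\omega=h_0+\sum_j\omega_j\psi_j.$$

A property holds for *typical* $h$ if, for every $h_0$, it holds for $h_\omega$ for almost every $\omega$. This is a form of prevalence [17]. In particular, any signal acquires the property after an arbitrarily small analytic perturbation.

The map $H$ is rough because it remembers the past. We therefore measure distances by

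$$d(z,z')=\int_0^\infty e^{-\lambda t}\,|\phi_{-t}z-\phi_{-t}z'|\,dt.\tag{3}$$

Similar weights underlie fading memory and Thieullen's $\alpha$-entropy [18]. Formula (3) makes sense for any smooth flow on a compact invariant set. Separations shrink at most exponentially, so $|z-z'|\le C\,d(z,z')$. A Lipschitz map commuting with the flow is also Lipschitz for $d$. We write $\delta(Z)$ for the upper box dimension of a set $Z$ in this metric.

An ergodic measure $\mu$ on $K$ lives on one slice $A_p$. If the driver has Lyapunov exponents $\chi_1\ge\dots\ge\chi_n$ for $\mu$, put

$$D(\mu)=\sum_{i=1}^n\Big(1+\frac{\chi_i}{\lambda}\Big)^+,\qquad D=\sup_\mu D(\mu).\tag{4}$$

For the spectrum $(\chi_1,0,\chi_3)$ with $\chi_3\le-\lambda$, this gives $2+\chi_1/\lambda$, an expression of Kaplan–Yorke type familiar from filtered chaos [16].

Let $T=\{(x,x',p):x,x'\in A_p\}$, with the flow that moves both points. Let $T_\Sigma$ be the subset where both points lie in $\Sigma$.

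**Lemma 1.** *We have $\delta(T)\le2D+q$ and $\delta(T_\Sigma)\le\delta(T)-2$. For each ergodic $\mu$ and $\epsilon>0$, there are compact sets $E_1\subset E_2\subset\cdots$ with $\mu(\bigcup E_l)=1$ and $\delta(E_l)\le D(\mu)+\epsilon$.*

*Proof.* We adapt the covering argument of Douady and Oesterlé [19]. Take any smooth flow on a compact invariant set $X\subset\mathbb R^N$. With $s_i$ the singular values of the derivative $\phi_\tau'(z)$, let

$$S_\tau(z)=\sum_i\log^+(e^{\lambda\tau}s_i)=\max_{0\le k\le N}\log\big(e^{k\lambda\tau}\|\wedge^k\phi_\tau'(z)\|\big).$$

This is a continuous subadditive cocycle. By Oseledets' theorem, $\tau^{-1}\int S_\tau\,d\mu\to\lambda D(\mu)$ for each ergodic $\mu$. For such cocycles, the growth rate of the maximum equals the supremum of the growth rates over ergodic measures [20]. Thus $\tau^{-1}\max S_\tau\to\lambda\sup_\mu D(\mu)$.

Fix $\tau$ and put $\kappa=e^{-\lambda\tau}$. For small $r$, the map $\phi_\tau$ sends a ball of radius $r$ centred at $c\in X$ to within $\kappa r$ of an ellipsoid with semiaxes $s_ir$. The part of the image in $X$ is therefore covered by at most $C_0e^{S_\tau(c)}$ balls of radius $\kappa r$ centred in $X$. Here $C_0$ depends only on $N$.

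Start from a finite cover of $X$ by small $r$-balls and repeat this step. We obtain chains of balls $Q_0,\dots,Q_k$ with radii $\kappa^jr$ and centres $c_j$. Every $z$ has a chain with $\phi_{(j-k)\tau}z\in Q_j$ for all $j$. By (3), two points sharing a chain satisfy $d\le C_\tau(k+1)\kappa^k$. Counting chains gives

$$\delta(X)\le\frac{\max S_\tau+\log C_0}{\lambda\tau}.$$

Letting $\tau\to\infty$ yields $\delta(X)\le\sup_\mu D(\mu)$. For $X=T$, the variational equation is block triangular. Its exponents are those of the two marginals together with $q$ zeros. This proves the first claim.

For the last claim take $X=A_p$. Choose a large $\tau$ for which $\phi_\tau$ is $\mu$-ergodic; only countably many $\tau$ fail [21]. Put $\bar S=\int S_\tau\,d\mu$ and

$$E_l=\Big\{z:\ \sum_{j=1}^kS_\tau(\phi_{-j\tau}z)\le k(\bar S+1)\ \text{ for all }k\ge l\Big\}.$$

By Birkhoff's theorem, the union has full measure. Take $r$ so small that $S_\tau$ varies by at most 1 on each ball. Give a chain the weight $\prod_{j<k}(C_0e^{S_\tau(c_j)})^{-1}$. The total weight is at most the number of initial balls, while a chain of a point of $E_l$ weighs at least $(C_0e^{\bar S+2})^{-k}$. Hence

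$$\delta(E_l)\le\frac{\bar S+2+\log C_0}{\lambda\tau},$$

and the right side tends to $D(\mu)$.

Finally, take an $\epsilon$-separated subset of $T_\Sigma$. Move $x$ and $x'$ independently along the flow, by times on a grid of spacing $\epsilon$ in a fixed small interval. The time elapsed since crossing $\Sigma$ is a Lipschitz function near $\Sigma$, and the moves are uniformly bi-Lipschitz for $d$. We obtain a $c\epsilon$-separated subset of $T$ with at least $c\epsilon^{-2}$ times as many points. This proves the second claim. ∎

## III. GS, INJECTIVITY AND BD

When can the driver be recovered from the driven system? Call $(x,x',p)\in T$ *confused* if $x\ne x'$, at least one of these points is not an equilibrium, and $H(x,p)=H(x',p)$.

**Theorem 1.** *Assume (B). Fix $\lambda>0$, a section $\Sigma$ and an ergodic measure $\mu$. For typical $h$, every $\lambda$-stable synchronisation map $H$ has the following properties.*

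*(a) The confused triples form a set of Hausdorff dimension at most $2D+q-m$. There are none if this number is negative.*

*(b) The same holds for the confused triples in $T_\Sigma$, with $2D+q-2-m$.*

*(c) For any $m$, no triple stays confused throughout an interval of time.*

*(d) If $m>D(\mu)$, then $H$ is one-to-one on a set of full $\mu$-measure.*

*(e) If $q=0$, $m>2D$, and $K$ has at most countably many equilibria, then $H$ is a homeomorphism of $K$ onto its image.*

If $m>2D+q-2$, part (b) and compactness make $(x,p)\mapsto(H(x,p),p)$ a homeomorphism between the two BDs. This is the family of homeomorphisms proposed in [5]. For smaller $m$, (b) bounds the dimension of the set of parameters at which it fails. By (c), least periods are always preserved, so every period doubling is copied. Part (d) is an analogue of the probabilistic Takens theorem [22].

The proof allows $2D+q$ to be replaced by $\delta(T)$. Suppose $q=0$ and backward separations in $K$ grow at a rate below $\lambda$. Then $d$ is equivalent to the Euclidean distance, and the condition becomes $m>2\dim_BK$. This is the count of [7], now for nonlinear driven systems.

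We need four lemmas. The first adapts the counting argument of [7] to nonlinear dependence on the perturbation.

**Lemma 2.** *Let $U\subset\Omega$ be open and let $Z$ be a metric space of upper box dimension $\delta<\infty$. Let $F:U\times Z\to\mathbb R^N$ and its derivatives $\partial F/\partial\omega_j$ be continuous, with $F$ uniformly $L$-Lipschitz in $z$. Call $(\omega,z)$ regular if these derivatives span $\mathbb R^N$. For almost every $\omega\in U$, the regular zeros of $F(\omega,\cdot)$ have Hausdorff dimension at most $\delta-N$, and there are none if $\delta<N$.*

*Proof.* At a regular point, choose $N$ coordinates of $\omega$ whose Jacobian $M$ is invertible. Choose a neighbourhood $U'\times Z'$, with $U'$ a product of intervals, on which this Jacobian stays within $1/(2\|M^{-1}\|)$ of $M$. With the other coordinates frozen, $F$ is uniformly bi-Lipschitz in these $N$. By Fubini's theorem,

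$$\Pr\{\omega\in U':|F(\omega,z)|\le\epsilon\}\le C\epsilon^N\qquad(z\in Z').$$

Fix $\delta'>\delta$. Cover $Z'$ by at most $C2^{k\delta'}$ subsets of diameter at most $2^{-k}$, and mark a point in each. Let $n_k$ count the marked points where $|F|\le L2^{-k}$. Every subset containing a zero is counted, and the integral of $n_k$ over $U'$ is at most $C2^{k(\delta'-N)}$.

Hence $\sum_k2^{-ks}n_k<\infty$ almost everywhere, for each $s>\delta'-N$. This gives the dimension bound. If $\delta'<N$, take $s=0$ to see that $n_k$ eventually vanishes. Countably many such neighbourhoods cover the regular points. ∎

**Lemma 3.** *The pairs $(\omega,H)$, with $H$ a $\lambda$-stable map for $h_\omega$, lie on countably many branches $\omega\mapsto H_\omega$ defined on open subsets of $\Omega$. On each branch, $H_\omega$ is $\lambda$-stable and uniformly Lipschitz for $d$. Both $H_\omega$ and*

$$\frac{\partial H_\omega(z)}{\partial\omega_j}=\int_{-\infty}^0\Phi_z(0,t)\,B(\phi_tz)\,\psi_j(\phi_tz)\,dt\tag{5}$$

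*are continuous in $(\omega,z)$.*

*Proof.* Let $H_*$ be $\lambda$-stable for $h_*$, with matrices $J_*$ and $\Phi^*$. By variation of constants, a continuous map $H_*+V$ is a synchronisation map for $h$ exactly when

$$V(z)=\int_{-\infty}^0\Phi^*_z(0,t)\,\big[g(H_*+V,h)-g(H_*,h_*)-J_*V\big](\phi_tz)\,dt.$$

The right side is a $C^1$ function of $(V,h)$ in the supremum norm. Its $V$-derivative vanishes at $(0,h_*)$. The implicit function theorem gives a locally unique solution that is $C^1$ in $h$.

By Gronwall's inequality, (2) persists with uniform constants and a slightly smaller $\lambda'>\lambda$. Along an orbit, the derivative in the direction $\psi_j$ is the bounded solution of $\dot e=Je+B\psi_j$, which is (5). Since $\Omega\times C(K,\mathbb R^m)$ is separable, countably many neighbourhoods of uniqueness suffice.

For the Lipschitz bound, put $e(t)=H(\phi_tz)-H(\phi_tz')$ and $r(t)=|\phi_tz-\phi_tz'|$. Taylor's formula gives

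$$|\dot e-J(\phi_tz)e|\le C(|e|^2+r).$$

Shrink the branch so that $\|H-H_*\|\le\epsilon$. Uniform continuity of $H_*$ then gives $|e|\le3\epsilon+C_\epsilon r$. Since $e$ is bounded,

$$|\dot e-Je|\le3C\epsilon|e|+C'_\epsilon r.$$

For small $\epsilon$, (2) and Gronwall's inequality yield

$$|e(0)|\le Ce^{-\lambda\tau}|e(-\tau)|+C''\int_{-\tau}^0e^{\lambda t}r(t)\,dt.$$

Let $\tau\to\infty$. ∎

Call a driven trajectory *singular* on an interval if the adjoint equation $\dot\eta=-J^{\mathsf T}\eta$ has a nonzero solution there with $\eta\cdot B\equiv0$. The next proof uses the repeated differentiation that is standard for singular controls (compare [23]).

**Lemma 4.** *For typical $h$, no trajectory driven by a non-equilibrium orbit in $K$ is singular on any interval.*

*Proof.* For $X\in\mathfrak X$,

$$\frac{d}{dt}(\eta\cdot X)=\eta\cdot L_0X+\dot u\ \eta\cdot L_1X.\tag{6}$$

On a singular interval, $\eta\cdot\partial_ug\equiv0$. By (B), not every $\eta\cdot X$ vanishes identically. So there is an $X$ with $\eta\cdot X\equiv0$ such that $\eta\cdot L_0X$ and $\eta\cdot L_1X$ do not both vanish identically. By (6), $\eta\cdot L_1X\ne0$ on some subinterval. There $(y,\eta,u)$ solves the smooth autonomous system

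$$\dot y=g,\qquad\dot\eta=-(\partial_yg)^{\mathsf T}\eta,\qquad\dot u=-\frac{\eta\cdot L_0X}{\eta\cdot L_1X}.$$

Move the origin of time into this subinterval. Then $h(\phi_tz)=u_X(t,\zeta)$ for small $t$, where $u_X$ is the last component of the solution with initial value $\zeta\in\mathbb R^{2m+1}$.

Take $N>n+q+2m+1$ distinct rational times $t_i$, and put

$$F_i(\omega;z,\zeta)=h_\omega(\phi_{t_i}z)-u_X(t_i,\zeta).$$

Apply Lemma 2 with the Euclidean metric, letting $\zeta$ range over countably many compact sets that exhaust the domain. There are countably many choices of $X$ and of the times. Almost surely, none of these maps has a regular zero.

If $z$ is not an equilibrium and the $t_i$ are small, the points $\phi_{t_i}z$ are distinct. Polynomials take arbitrary values at them, so a singular interval would produce a regular zero. ∎

**Lemma 5.** *Let $h_\omega$ have the property of Lemma 4. Let $z_1,\dots,z_N\in K$ be distinct points with the same $p$. Suppose that, on some branch,*

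$$\sum_i\xi_i\cdot\frac{\partial H_\omega(z_i)}{\partial\omega_j}=0\quad\text{for all }j.$$

*Then $\xi_i=0$ whenever $z_i$ is not an equilibrium.*

*Proof.* The function $\eta_i(t)=\Phi_{z_i}(0,t)^{\mathsf T}\xi_i$ solves the adjoint equation along the orbit of $z_i$. It decays exponentially as $t\to-\infty$. Push the finite signed measure $\eta_i(t)\cdot B(\phi_tz_i)\,dt$ on $t\le0$ forward by $t\mapsto\phi_tz_i$. Let $\nu$ be the sum of these measures on $A_p$. By (5), $\nu$ annihilates all polynomials, so $\nu=0$.

Suppose $z_1$ is not an equilibrium. Choose $\epsilon$ so that the arc $\{\phi_tz_1:|t|<\epsilon\}$ is simple and contains no other $z_i$. Consider the pairs $(i,\tau)$ with $\tau<0$ and $\phi_\tau z_i=z_1$. Each has $\tau\le-\epsilon$. For each $i$, there is at most one such $\tau$, or else they form an arithmetic progression. Hence

$$\zeta(t)=\sum_{(i,\tau)}\eta_i(\tau+t),\qquad|t|<\epsilon,$$

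converges. Because $J$ is a function of the driving state, $\zeta$ solves the adjoint equation along the arc.

The density of $\nu$ on the arc is $\zeta\cdot B$ for $t>0$ and $(\zeta+\eta_1)\cdot B$ for $t<0$. Both vanish. Lemma 4 on $(0,\epsilon)$ gives $\zeta\equiv0$. On $(-\epsilon,0)$ it then gives $\eta_1\equiv0$, so $\xi_1=0$. ∎

This argument imposes no condition on periodic orbits.

*Proof of Theorem 1.* By Lemma 3 it suffices to treat one branch. Put

$$F(\omega;x,x',p)=H_\omega(x,p)-H_\omega(x',p).$$

This map is uniformly Lipschitz on $(T,d)$. By Lemmas 4 and 5, for almost every $\omega$, every confused triple is a regular zero. Lemmas 1 and 2 give (a) and (b). The bounds hold for $d$, and hence for the Euclidean metric.

For (c), stack the values of $F$ along an orbit of $T$ at $N$ distinct rational times $t_i$, where $Nm>\delta(T)$. By Lemma 2, almost surely none of these countably many maps has a regular zero. Suppose a triple stays confused for all $t$ near 0, with $x$ not an equilibrium. For small $t_i$, the points $x(t_i)$ are distinct and differ from all the $x'(t_j)$. By Lemma 5 the triple is a regular zero, a contradiction.

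For (d), we may assume that $\mu$ gives no mass to equilibria, since otherwise it is a point mass. Take the sets $E_l$ of Lemma 1 with $\delta(E_l)<m$. For each non-equilibrium $x$, apply Lemma 2 to $\{x\}\times E_l\times\{p\}$. Almost surely, $x$ is confused with no point of $\bigcup E_l$. The exceptional pairs $(\omega,x)$ form a $\sigma$-compact set, so Fubini's theorem gives (d).

For (e), it remains to separate two given equilibria $x\ne x'$. By (2), $H(x)$ is a nondegenerate zero of $g(\cdot,h(x))$, and there are countably many such zeros. For each $y$, the set $\{u:g(y,u)=0\}$ is also countable. Indeed, at an accumulation point $g(y,\cdot)$ would vanish to infinite order. By induction so would $X(y,\cdot)$ for every $X\in\mathfrak X$, contradicting (B).

Thus $H(x)=H(x')$ confines $h(x')$ to a countable set determined by $h(x)$. The pair $(h_\omega(x),h_\omega(x'))$ has a density, so this event has probability zero. ∎

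## IV. BD IN A SOLENOID-DRIVEN FILTER

Could the dimension of the attractor replace $D$, or could the factor 2 be lowered? The answer to both questions is no.

**Theorem 2.** *Let $\epsilon>0$ and $m\ge4$. There are a driver with a hyperbolic attractor $A$, a number $\lambda>0$, and a controllable linear system on $\mathbb R^m$ whose synchronisation map is $\lambda$-stable for every $h$, such that*

$$2D<m+\epsilon,\qquad\dim_BA<2+\epsilon,$$

*and $H$ fails to be one-to-one for a nonempty $C^1$-open set of signals. For every $m\ge2$, the same holds for $H$ on a section, with $2D-2<m+\epsilon$.*

The proof uses a covering argument of the kind familiar from blenders and stable intersections of Cantor sets [24].

*Proof.* Put $\ell=4$ for the first statement and $\ell=2$ for the second.

*The two systems.* Let $\beta$ be large, $\rho=e^{-\beta}$ and $\lambda=\beta-1$. Choose a real matrix $M$ with $m$ distinct eigenvalues in $-\beta+2\pi i\mathbb Z$, and a cyclic vector $B$. Then $\dot y=My+Bu$ is controllable and $e^M=\rho I$.

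Put $\nu=\lceil\rho^{-1/2}\rceil$ and $W=\{i\rho,\ i\nu\rho:0\le i\le\nu\}$. The difference set $W-W$ contains $k\rho$ for all $|k|\le\nu^2$. Hence every number in $[-1,1]$ is within $\rho/2$ of $W-W$. Also $|W|\le5\rho^{-1/2}$. Let $L=|W|^{m-\ell}$ and $N=2L+2$.

The driver is the suspension, with return time 1, of the solenoid map

$$(\theta,w)\mapsto\big(N\theta \bmod 1,\ \kappa w+\tfrac12e^{2\pi i\theta}\big),\qquad|w|\le1,$$

where $\kappa<\rho$ is small. Embed the suspension in some $\mathbb R^n$, and extend the flow by a normal contraction of rate greater than $\beta$. Its exponents are $\log N$, $0$, and numbers below $-\beta$. Therefore

$$D=2+\frac{\log N}{\beta-1}\le2+\frac{m-\ell}{2}+O(1/\beta),\qquad\dim_BA\le2+\frac{\log N}{\log(1/\kappa)}.$$

The stated inequalities hold once $\beta$ is large and then $\kappa$ is small.

A point of $A$ is specified by its phase $s\in[0,1)$, its angle $\theta=\theta_0$ and its earlier angles $\theta_k=(\theta_{k-1}+j_k)/N$. We use only

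$$\theta\in(0,1/N),\qquad s\text{ near }\tfrac12,\qquad j_k\in\mathcal J=\{2,4,\dots,2L\}.$$

Then $\theta_k$ lies in $I_{j_k}$, where $I_j=[j/N,(j+1)/N]$. The intervals $I_j$ with $j\in\mathcal J\cup\{0\}$ are disjoint.

Suppose two such points share $j_1,\dots,j_k$. Going back $i\le k$ laps, they differ by at most $C(|\Delta\theta|+|\Delta s|+\kappa^{k-i})$. The synchronisation map is $H_h=\int_0^\infty e^{Mt}B\,h\circ\phi_{-t}\,dt$, and $\kappa<\rho$. Its values at the two points therefore differ by at most

$$C\|h\|_{C^1}\big(|\Delta\theta|+|\Delta s|+\rho^k\big).\tag{7}$$

*The signal.* We use two smooth functions of $(\theta,s)$, supported in $0<s<1$.

The first, $h_1$, is supported in $0<\theta<1/N$, so it acts only during the current lap. It contributes

$$G(\theta,s)=\int_0^se^{M(s-t)}B\,h_1(\theta,t)\,dt,\qquad\partial_sG=MG+Bh_1.$$

Fix distinct angles $\theta_*,\theta_*'\in(0,1/N)$. By controllability, we can prescribe $G$, $\partial_\theta G$ and $h_1$ independently at $(\theta_*,\frac12)$ and $(\theta'_*,\frac12)$. Take $G=y_*$ at both points, and take $h_1$ equal to 0 and 1 respectively.

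Then $\Gamma=G(\theta,s)-G(\theta',s')$ vanishes at this base point. Its derivatives in $\theta$ and $\theta'$ are arbitrary. Its derivatives in $s$ and $s'$ are $My_*$ and $-My_*-B$, where $My_*$ is arbitrary.

Regard $\Gamma$ as a function of $b=(\theta,\theta',s,s')$ if $\ell=4$. If $\ell=2$, take $b=(\theta,\theta')$ on the section $s=s'=\frac12$. In both cases we can give its derivative at the base point $b_*$ rank $\ell$. Choose linear coordinates in which this derivative is the inclusion of $\mathbb R^\ell$ into $\mathbb R^\ell\times\mathbb R^{m-\ell}$, and use the maximum norm.

Let $v_j$, $j\in\mathcal J$, enumerate $\{0\}\times W^{m-\ell}$. The second function, $h_2$, vanishes on $I_0$ and is independent of $\theta$ on each $I_j$, $j\in\mathcal J$. By controllability we can arrange that

$$e^{M/2}\int_0^1e^{M(1-t)}B\,h_2(\theta,t)\,dt=v_j\qquad(\theta\in I_j).$$

Its contribution to $H$ is $e^{M(s-1/2)}\sum_{k\ge1}\rho^{k-1}v_{j_k}$.

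For small $\gamma>0$, our open set consists of the signals

$$h=h_1+\gamma h_2+h_3,\qquad\|h_3\|_{C^1}<\gamma^2,$$

where $h_3$ is an arbitrary function on the phase space.

*The confused pair.* A *letter* is a triple $(\sigma,j,j')\in[-1,1]^\ell\times\mathcal J^2$, with value $c=\sigma+v_j-v_{j'}$. Every point of $[-1,1]^m$ is within $\rho/2$ of the value of some letter.

A sequence $\alpha$ of letters determines two distinct points $x,x'\in A$. Their digits are $(j_k)$ and $(j_k')$, and their continuous coordinates are $b=b_*+\gamma\sum_k\rho^{k-1}\sigma_k$. Write

$$F(\alpha)=\frac{H(x)-H(x')}{\gamma}=\sum_{k\ge1}\rho^{k-1}c(\alpha_k)+R(\alpha).$$

If $\alpha$ and $\tilde\alpha$ share their first $k$ letters, then

$$|R(\alpha)|\le C\gamma,\qquad|R(\alpha)-R(\tilde\alpha)|\le C\gamma\rho^k,\tag{8}$$

with $C$ independent of $\gamma$ and $h_3$. To check this, note that $|b-b_*|=O(\gamma)$ and $|b-\tilde b|=O(\gamma\rho^k)$. For the $h_1$ term, apply Taylor's formula to $\Gamma$. For the $h_2$ term, use $e^{M(s-1/2)}-I=O(\gamma)$. For the $h_3$ term, use (7).

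Fix $\gamma$ with $C\gamma\le\rho/2$. Let $\alpha^{(k)}$ consist of $k$ chosen letters followed by repetitions of a fixed letter of value zero. We construct these so that $|F(\alpha^{(k)})|\le\rho^k$. For $k=0$ this follows from (8). Given $\alpha^{(k)}$, choose the next letter so that

$$|\rho^{-k}F(\alpha^{(k)})+c(\alpha_{k+1})|\le\rho/2.$$

By (8), $|F(\alpha^{(k+1)})|\le\rho^{k+1}/2+C\gamma\rho^k\le\rho^{k+1}$. The limiting sequence has $F(\alpha)=0$, that is, $H(x)=H(x')$. ∎

Thus globally stable GS does not by itself give the equivalence suggested in [5]. It can fail robustly for arbitrarily large $m$, with an attractor of dimension barely above 2.

## V. RÖSSLER-DRIVEN-LORENZ REVISITED

We return to the final example of [5]. The driven system is

$$\dot y_1=\sigma(y_2-y_1),\qquad\dot y_2=ry_1-y_2-y_1y_3+k(u-y_2),\qquad\dot y_3=y_1y_2-by_3,\tag{9}$$

with positive parameters and $b\ne2\sigma$.

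First we check (B). Here $g=g_0+uke_2$, with $e_2=(0,1,0)$. With the convention $[X,Y]=(\partial_yY)X-(\partial_yX)Y$, the ideal generated by $e_2$ contains

$$X=[e_2,g_0]+(1+k)e_2=(\sigma,0,y_1),\qquad[X,[X,g_0]]=\big(0,\,-3\sigma y_1,\,\sigma(2\sigma-b)\big).$$

These two fields and $e_2$ span $\mathbb R^3$ everywhere.

Next we show that strong coupling gives stable GS. Suppose $|h|<R/2$ on $K$, and let $\lambda<\lambda'<\min(\sigma,b)$. Put

$$\alpha=\frac{R^2}{2(\sigma-\lambda')(b-\lambda')},\qquad G=\alpha\sigma+r+\frac{R^2}{b},$$

and assume

$$k\ge\max\Big\{2r+\frac{2R^2}{b},\ \ \lambda'+\frac{G^2}{2\alpha(\sigma-\lambda')}\Big\}.\tag{10}$$

By the first bound, the vector field does not point outward on any face of the box $|y_1|,|y_2|\le R$, $|y_3|\le R^2/b$. The box is therefore forward invariant.

For a solution $v$ of the variational equation in the box, let $Q=\alpha v_1^2+v_2^2+v_3^2$. The $v_2v_3$ terms in $\dot Q$ cancel, leaving

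$$\tfrac12\dot Q+\lambda'Q\le-\alpha(\sigma-\lambda')v_1^2-(1+k-\lambda')v_2^2-(b-\lambda')v_3^2+G|v_1v_2|+R|v_1v_3|.$$

The choice of $\alpha$ and the second bound in (10) give

$$R|v_1v_3|\le\tfrac12\alpha(\sigma-\lambda')v_1^2+(b-\lambda')v_3^2,\qquad G|v_1v_2|\le\tfrac12\alpha(\sigma-\lambda')v_1^2+(k-\lambda')v_2^2.$$

Hence $\dot Q\le-2\lambda'Q$. The box is convex, so solutions started in it at time $-\tau$ converge at time 0, uniformly in $z$, as $\tau\to\infty$. The limit is a $\lambda$-stable synchronisation map.

Now let the driver be a one-parameter family of three-dimensional flows, such as the Rössler family. Assume that $K$ contains no equilibria and that $\chi_3\le-\lambda$ for every ergodic measure. Let $\Lambda=\sup_\mu\chi_1$. One exponent is zero, so $D\le2+\Lambda/\lambda$. Theorem 1 with $m=3$ gives the following.

**Corollary.** *Under these assumptions and (10), the following hold for typical $h$ with $|h|<R/2$.*

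1. *At every parameter value, each periodic orbit of the driver produces a periodic response with the same least period.*
2. *The driving and driven Poincaré sections are homeomorphic under $H$ for all parameters outside a set of Hausdorff dimension at most $2\Lambda/\lambda$. If $\lambda>2\Lambda$, this holds for almost every parameter.*
3. *For a given ergodic $\mu$ with $\chi_1<\lambda$, the Lorenz state determines the driving state on a set of full $\mu$-measure.*

The first statement also holds for the unperturbed Rössler signal $h=x_2$. The second equation of (9) recovers $x_2(t)$ from $y(t)$, and the Rössler equations give $x_1=\dot x_2-ax_2$ and $x_3=-\dot x_1-x_2$. This makes precise the role of the jerk form noticed in [5].

## VI. CONCLUSION

We have shown that, for a typical signal, a stable accessible system copies its driver faithfully once its dimension exceeds $2D+q$, pairs of equilibria aside. It copies the BD once its dimension exceeds $2D+q-2$. Neither linearity nor fast contraction is required. Slow contraction costs extra dimensions, measured by the ratios $\chi_i/\lambda$, and Theorem 2 shows that this cost cannot be reduced in general.

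The equivalence obtained is topological; in the fast linear case, [13] also gives smoothness. Our results assume the uniform stability (2). For the Lorenz response we have verified it under (10), and not at the coupling $k=40$ used in [5]. It would be of interest to find a threshold involving the whole conditional Lyapunov spectrum, and to treat synchronisation that is stable only on average.
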